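\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On the Diffusion Coefficient of the Lifted $\beta$-Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the diffusion coefficient of the piecewise linear maps studied by Klages and Dorfman is a nowhere differentiable function of the slope. We also show that its increments obey a chi-squared limit law, and we find the exact asymptotics of the number of boxes needed to cover its graph. The proofs use weighted sums along the orbits of the discontinuities.
\end{abstract}

\section{Introduction}
Write each real number as $x=[x]+\{x\}$, where $[x]\in\mathbb Z$ and $\{x\}\in I:=(-\frac12,\frac12]$. Given $\beta>2$, the lifted $\beta$-transformation $M=M_\beta:\mathbb R\to\mathbb R$ is defined by
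\[
M(x)=[x]+\beta\{x\}.
\]
An orbit started at a random point spreads like a random walk, at a rate given by the diffusion coefficient
\[
D(\beta)=\lim_{n\to\infty}\frac1{2n}\int_I(M^nx)^2\,dx .
\]
Maps of this kind are basic models of deterministic transport, see \cite{FG,Book}. In 1995 Klages and Dorfman \cite{KD} computed $D$ at many slopes, found it to be irregular on every scale they examined, and conjectured that it is a fractal function. It has since been a standard example of a transport coefficient which is expected to be continuous but nowhere differentiable.

Groeneveld and Klages \cite{GK} gave an exact series for $D$. The size of its graph was studied numerically by Klages and Klau{\ss} \cite{KK}, and by Koza \cite{Koza}, who argued that it has dimension one with a logarithmic correction. The strongest rigorous results that we know are those of Keller, Howard and Klages \cite{KHK}. They proved that
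\[
D(\beta+h)-D(\beta)=O(|h|\log^2|h|),
\]
so that the graph is covered by $O(\varepsilon^{-1}\log^2\varepsilon)$ squares of side $\varepsilon$. They also gave finer estimates at special parameters, and their numerical fits suggested that the power of the logarithm varies from one range of slopes to another. We know of no earlier proof that $D$ fails to be differentiable even on a set of positive measure.

In this article we prove that $D$ is differentiable at no $\beta>2$. We also find the limit law of its increments, and show that in the box count the power of the logarithm is exactly one on every interval.

In section 2 we state our theorems. In section 3 we recall the tower description of the invariant density, and in section 4 we give an analogue on the line. Section 5 describes how the tower moves with $\beta$. The two theorems are proved in sections 6 and 7.

\subsection{Towers and Takagi Functions}
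Our formula for $D$ is related to the method by which Kempton \cite{Kempton}, extending \cite{Parry,DKS}, found the invariant density of the random $\beta$-transformation. He stacks levels of thickness $\beta^{-n}$ along the orbits of a discontinuity, and cancels the defects of this tower against those of its mirror image. We use similar sums along orbits, rather than the natural extension itself. On the line, the requirement that determines $D$ can be read as a cancellation between two towers. Cutting the sums at a finite height then splits $D$ locally into a smooth part and a rescaled copy of an explicit rough function.

The rough functions are relatives of the Takagi function, see \cite{HY}. Their connection with diffusion is well known \cite{Book}, and was used by Knight and Klages \cite{Knight} for families of fixed slope two. The closest earlier limit theorem is due to de Lima and Smania \cite{dLS}. For averages of an observable in families of piecewise expanding unimodal maps, they proved a Gaussian law for the increments at scale $h\sqrt{\log(1/|h|)}$. Limit theorems for a critical orbit as the parameter varies are due to Schnellmann \cite{Schnellmann}. A variance behaves differently from an average, and both our scale and our limit law differ from those of \cite{dLS}. We prove everything that we need from these subjects directly.

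\section{The Lifted $\beta$-transformation}
We call the intervals $I+m$, $m\in\mathbb Z$, \emph{cells}. The map $M$ is affine on each cell, commutes with integer translations, and satisfies $M(-x)=-M(x)$ away from the half-integers. It covers the map $T(x)=\{\beta x\}$ of $I$. We record the orbit of the discontinuity by
\[
y_n=M^n(\tfrac12),\qquad N_n=[y_n],\qquad c_n=\{y_n\}=T^n(\tfrac12).
\]
Thus $y_{n+1}=N_n+\beta c_n$ and $N_n=O(n)$.

\begin{theorem}\label{nowhere}
There is no $\beta>2$ at which $D$ has a finite left derivative. In particular $D$ is nowhere differentiable on $(2,\infty)$, and has unbounded variation on every subinterval.
\end{theorem}

We shall see that the gradient of $D$ at scale $\beta^{-n}$ is typically close to $(N_n^2-2nD)/(2\beta)$. Since $N_n$ behaves like a random walk of variance $2nD$, this suggests our second theorem.

\begin{theorem}\label{law}
Let $B=(\beta_-,\beta_+]$ with $2<\beta_-<\beta_+<\infty$. Let $\beta$ be uniformly distributed on $B$, and let $Z$ be an independent standard normal variable. Then, as $h\to0$,
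\[
\left(\beta,\ \frac{D(\beta+h)-D(\beta)}{h\log(1/|h|)}\right)\longrightarrow\left(\beta,\ \frac{D(\beta)}{\beta\log\beta}\,(Z^2-1)\right)
\]
in distribution. Moreover, as $\varepsilon\to0$, the number $\mathcal N_B(\varepsilon)$ of squares of the $\varepsilon$-grid which meet the graph of $D$ over $B$ satisfies
\[
\mathcal N_B(\varepsilon)\sim\sqrt{\frac{8}{\pi e}}\left(\int_B\frac{D(\beta)}{\beta\log\beta}\,d\beta\right)\frac{\log(1/\varepsilon)}{\varepsilon}.
\]
\end{theorem}

The integral is positive, since $D$ is continuous and non-negative, and by Theorem \ref{nowhere} it vanishes identically on no interval.

From now on $B$ is fixed and implied constants are uniform for $\beta\in\overline B$. We put $L(t)=1+|\log t|$. For an interval $J$ with endpoints $u<v$ we write $f[J]=f(v)-f(u)$.

\section{The Tower for the Reduced Map}
We first recall the form that the tower takes for $T$. Its $n$th level has thickness $\beta^{-n}$. One edge lies over $c_n$ and the other lies over the mirror image $-c_n$. Let $\chi_c$ be the indicator function of $(-|c|,|c|)$, multiplied by the sign of $c$. The tower projects to
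\[
\rho=\sum_{n=0}^\infty\beta^{-n}\chi_{c_n}.
\]
The transfer operator of $T$ sends $\chi_c$ to $\beta^{-1}(\chi_{Tc}+2[\beta c])$. So each level moves up by one, and the parts which return refill the base exactly, because $\sum_n[\beta c_n]\beta^{-n-1}=\frac12$. Hence $\rho$ is invariant.

The signed area of the first $n$ levels is $2K_n$, where
\[
K_n=\sum_{j<n}\beta^{-j}c_j .
\]
Since $c_0=\frac12$ and $|c_j|\leq\frac12$, for $n\ge1$ we have
\begin{equation}\label{K}
0<\kappa\leq K_n\leq1,\qquad\text{where }\kappa:=\frac12-\frac1{2(\beta_--1)}.
\end{equation}
This area will appear twice, as the denominator of $D$ and as the speed at which $y_n$ moves with $\beta$.

\section{A Tower over the Line}
We now let the $n$th level remember the cell $N_n$ in which it lies. To measure its displacement we correct the primitives of $x$ and $x^2$ so that they transform simply under $M$.

\begin{lemma}\label{FG}
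There are continuous $1$-periodic functions $g=g_\beta$ and $q=q_\beta$, with $g$ even and $q$ odd, and a number $s=s(\beta)$, such that
\[
F(x):=\frac{x^2}2+g(x),\qquad G(x):=\frac{x^3}3+2xg(x)+q(x)
\]
satisfy
\begin{equation}\label{scale}
F(\beta x)=\beta F(x),\qquad G(\beta x)=\beta G(x)+\beta sx\qquad(|x|\leq\tfrac12).
\end{equation}
The quantities $g,q,s$ are uniformly bounded. If $|x-\tilde x|\le t$ and $|\beta-\tilde\beta|\leq t$, where $0<t\leq1$, then
\begin{align*}
|g_\beta(x)-g_{\tilde\beta}(\tilde x)|&=O(tL(t)),\\
|q_\beta(x)-q_{\tilde\beta}(\tilde x)|+|s(\beta)-s(\tilde\beta)|&=O(tL(t)^2).
\end{align*}
\end{lemma}
\begin{proof}
Put $r(x)=\frac13(\beta^2-1)x^3+2x(g(\beta x)-g(x))$. Then (\ref{scale}) says that, for $|x|\le\frac12$,
\begin{equation}\label{fix}
g(x)=\frac{g(\beta x)}\beta+\frac{\beta-1}2x^2,\qquad q(x)=\frac{q(\beta x)}\beta+r(x)-sx.
\end{equation}
The right side of the first equation is even, so it extends to a continuous periodic function. It defines a contraction of ratio $1/\beta$ in the supremum norm, whose fixed point is $g$.

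The right side of the second equation is odd. It extends to a continuous periodic function exactly when it vanishes at $\frac12$, that is when
\begin{equation}\label{s}
s=2q(\beta/2)/\beta+2r(\tfrac12).
\end{equation}
Substituting this value gives a contraction of ratio at most $2/\beta<1$. This defines $q$ and $s$, and gives the uniform bounds.

Let $f$ be $g$ or $q$, and let $\omega$ be the least concave majorant of its modulus of continuity. Let $\psi$ be a concave non-decreasing modulus of continuity on $\overline I$ for $f(x)-f(\beta x)/\beta$. The half-integers cut an interval of length at most one into at most two pieces. So (\ref{fix}), concavity and periodicity give
\[
\omega(t)\leq\frac2\beta\,\omega\Big(\frac{\beta t}2\Big)+2\psi(t).
\]
We iterate this $O(L(t))$ times, using $\psi(\theta t)\leq\theta\psi(t)$ for $\theta\geq1$, and obtain $\omega(t)=O(t+L(t)\psi(t))$. For $g$ we may take $\psi(t)=O(t)$, and then for $q$ we may take $\psi(t)=O(tL(t))$. This proves the estimates in $x$.

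It follows that the contractions for $\tilde\beta$ move $g_\beta$ by $O(tL(t))$ and $q_\beta$ by $O(tL(t)^2)$. Their fixed points are therefore within these distances of $g_\beta$ and $q_\beta$. The estimate for $s$ follows from (\ref{s}).
\end{proof}

Iterating (\ref{fix}) expresses $q(\pm\frac12)$ as sums up the two towers. Condition (\ref{s}) says that these sums agree, or equivalently that $\int\rho\,d(r(x)-sx)=0$.

For $m\in\mathbb Z$ the definitions give
\begin{equation}\label{shift}
\begin{aligned}
F(x+m)&=F(x)+mx+\tfrac12m^2,\\
G(x+m)&=G(x)+2mF(x)+m^2x+\tfrac13m^3.
\end{aligned}
\end{equation}
Combining this with (\ref{scale}), we have for $x\in I+m$ that
\begin{equation}\label{move}
\begin{aligned}
F(Mx)&=\beta F(x)-\tfrac12(\beta-1)m^2,\\
G(Mx)&=\beta G(x)+\beta s\{x\}-\tfrac13(\beta-1)m^3.
\end{aligned}
\end{equation}

\subsection{Diffusion of Intervals}
We show next that $s=2D$. We allow small errors at each step, so that the same lemma can be used later for intervals of parameters.

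An \emph{$\eta$-tree} for the slope $\beta$ is a sequence of finite lists $\mathcal J_0,\mathcal J_1,\dots$ of intervals, each interval lying in a cell, which is built as follows. The list $\mathcal J_0$ consists of one interval $J_0\subset I$. To obtain $\mathcal J_{j+1}$, each $J\in\mathcal J_j$ is replaced by an interval $J^*$ whose left and right endpoints are within $\eta$ of those of $MJ$, and $J^*$ is cut into its intersections with the cells.

\begin{lemma}\label{tree}
Let $\xi$ range over a bounded subset of $\mathbb R$. As $n\to\infty$, uniformly over $\eta$-trees with $\eta\leq n^{-3}$, we have $\#\mathcal J_n=O(\beta^n)$ and
\[
\beta^{-n}\sum_{J\in\mathcal J_n}\int_Je^{\xi x/\sqrt n}\,dx=e^{s\xi^2/2}|J_0|+O(n^{-1/2}).
\]
\end{lemma}
\begin{proof}
Put $\zeta=\xi/\sqrt n$ and
\[
H(x)=\int_0^xe^{\zeta u}\,du+e^{\zeta x}\Big(\zeta g(x)+\frac{\zeta^2}2q(x)\Big).
\]
Then $H[J+m]=e^{\zeta m}H[J]$ for $m\in\mathbb Z$, and on bounded sets
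\[
H(x)=x+\zeta F(x)+\tfrac12\zeta^2G(x)+O(|\zeta|^3).
\]
By (\ref{scale}), and since $g$ and $q$ are H\"older continuous of exponent $\frac12$, an interval $J\subset I+m$ of the tree satisfies
\begin{equation}\label{step}
H[J^*]=\beta\big(1+\tfrac12s\zeta^2\big)H[J]+O(n^{-3/2}e^{\zeta m}).
\end{equation}
Write $m(J)$ for the index of the cell containing $J$, and define
\[
A_j=\beta^{-j}\sum_{J\in\mathcal J_j}H[J],\quad V_j=\beta^{-j}\sum_{J\in\mathcal J_j}\int_Je^{\zeta x}dx,\quad E_j=\beta^{-j}\sum_{J\in\mathcal J_j}e^{\zeta m(J)}.
\]
From the definition of $H$ and from (\ref{step}) we get
\begin{equation}\label{rec}
V_j=A_j+O(|\zeta|E_j),\qquad A_{j+1}=\big(1+\tfrac12s\zeta^2\big)A_j+O(n^{-3/2}E_j).
\end{equation}

We bound $E_j$ in the manner of Lasota and Yorke \cite{LY}. The interval $J^*$ meets at most $\beta|J|+2+2\eta$ cells, all within a bounded distance of $J$. Hence
\[
E_{j+1}\leq e^{O(|\zeta|)}\Big(\frac{2+2\eta}\beta E_j+V_j\Big)\leq\theta E_j+2|A_j|
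\]
for large $n$, where $\theta<1$ depends only on $B$. Thus $E_j=O(1+U_j)$, where $U_j=\max_{i\leq j}|A_i|$. Now (\ref{rec}) gives $1+U_{j+1}\leq(1+O(1/n))(1+U_j)$, so $A_j$ and $E_j$ are bounded for $j\leq n$. The case $\xi=0$ gives the bound on $\#\mathcal J_n$.

Finally $A_0=|J_0|+O(n^{-1/2})$, and iterating (\ref{rec}) gives the stated value of $V_n$.
\end{proof}

Taking $J_0=I$ and $\eta=0$, we see that the moment generating function of $M^nx/\sqrt n$ converges everywhere to $e^{s\xi^2/2}$. The second moments therefore converge, and
\[
s=2D .
\]
In particular Lemma \ref{FG} recovers the modulus of continuity of \cite{KHK}.

\subsection{Cutting the Tower}
We put $P=P_\beta=G-F$ and
\[
R_n=\frac1{12}+\Big(1-\frac1\beta\Big)\sum_{j<n}\beta^{-j}\Big(\frac{N_j^3}3-\frac{N_j^2}2\Big).
\]

\begin{lemma}\label{formula}
For every $n\geq1$ we have $2D\,K_n=R_n+\beta^{-n}P(y_n)$.
\end{lemma}
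\begin{proof}
Since $q(\frac12)=0$ we have $P(\frac12)=-\frac1{12}$. By (\ref{move}),
\[
\beta^{-j-1}P(y_{j+1})-\beta^{-j}P(y_j)=s\beta^{-j}c_j-\Big(1-\frac1\beta\Big)\beta^{-j}\Big(\frac{N_j^3}3-\frac{N_j^2}2\Big).
\]
We sum this over $j<n$.
\end{proof}

Letting $n\to\infty$ gives a form of the series of \cite{GK}, and for example the known values $D(3)=\frac13$ and $D(4)=\frac14$. For us the important point is the exact remainder.

\section{Varying the Slope}
A \emph{parameter interval of order $n$} is a non-empty set consisting of all $\beta\in B$ for which $N_1,\dots,N_n$ take prescribed values. Primes denote derivatives in $\beta$.

\begin{lemma}\label{cyl}
Each parameter interval $W$ of order $n\geq1$ is an interval, open on the left and closed on the right. On $W$ we have
\begin{equation}\label{speed}
y_j'=\beta^{j-1}K_j\qquad(j\leq n+1),
\end{equation}
and
\[
K_n'=nK_n/\beta+O(1),\quad K_n''=O(n^2),\quad y_n''=O(n\beta^n),\quad |R_n'|+|R_n''|=O(1).
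\]
If $b_W=\inf W$, then $|W|=O(b_W^{-n})$. Moreover $\sum_Wb_W^{-n}=O(1)$, where the sum is over all $W$ of order $n$.
\end{lemma}
\begin{proof}
On an interval where $N_1,\dots,N_j$ are constant we have $y_{j+1}'=c_j+\beta y_j'$, which gives (\ref{speed}). By (\ref{K}), $y_{j+1}$ is continuous and increasing there, so the first statement follows by induction. Next
\[
K_n'=\sum_{j<n}\big(K_j/\beta-j\beta^{-j-1}c_j\big),\qquad K_n-K_j=O(\beta^{-j}).
\]
This gives the estimate for $K_n'$, and differentiating again gives those for $K_n''$ and $y_n''$. The estimates for $R_n$ hold because $N_j=O(j)$.

As $y_n(W)$ lies in a cell, $|W|\leq\kappa^{-1}b_W^{1-n}$. In particular $\beta^n$ is comparable to $b_W^n$ on $W$. So $W$ contains at most $2+O(b_W^n|W|)$ parameter intervals of order $n+1$. The sums $\Sigma_n=\sum_Wb_W^{-n}$ therefore satisfy $\Sigma_{n+1}\leq(2/\beta_-)\Sigma_n+O(1)$, and are bounded.
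\end{proof}

\begin{lemma}\label{incr}
Let $\beta$ and $\tilde\beta=\beta+h\ne\beta$ lie in one parameter interval of order $n$. Put $y=y_n(\beta)$, $\tilde y=y_n(\tilde\beta)$ and $\lambda_n=R_n'-2DK_n'$. Then
\begin{equation}\label{fine}
\begin{split}
2K_n\big(D(\tilde\beta)-D(\beta)\big)={}&\lambda_nh+\beta^{-n}\big(P_\beta(\tilde y)-P_\beta(y)\big)\\
&+O\big(n^2\beta^{-n}|h|L(|h|)^2\big),
\end{split}
\end{equation}
and
\begin{equation}\label{coarse}
D(\tilde\beta)-D(\beta)=\frac h{2\beta}\big(N_n^2-2nD\big)+O\big((1+|N_n|)\,|h|\,L(\beta^n|h|)^2\big).
\end{equation}
Here $K_n$, $\lambda_n$, $N_n$ and $D$ are evaluated at $\beta$ unless otherwise shown.
\end{lemma}
\begin{proof}
We have $h=O(\beta^{-n})$, and hence $n=O(L(|h|))$. We subtract the identities of Lemma \ref{formula} for $\tilde\beta$ and $\beta$. By Lemmas \ref{FG} and \ref{cyl},
\begin{align*}
D(\tilde\beta)\big(K_n(\tilde\beta)-K_n(\beta)\big)&=DK_n'h+O\big(n^2h^2+nh^2L(|h|)^2\big),\\
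R_n(\tilde\beta)-R_n(\beta)&=R_n'h+O(h^2).
\end{align*}
Since $\tilde y=O(n)$, Lemma \ref{FG} also gives
\[
\tilde\beta^{-n}P_{\tilde\beta}(\tilde y)-\beta^{-n}P_\beta(\tilde y)=O\big(n^4\beta^{-n}|h|+n\beta^{-n}|h|L(|h|)^2\big).
\]
Each of these errors is within that of (\ref{fine}), which proves (\ref{fine}).

By (\ref{shift}), for $N\in\mathbb Z$ we have
\begin{equation}\label{Pshift}
P(N+u)=G(u)+(2N-1)F(u)+(N^2-N)u+\tfrac13N^3-\tfrac12N^2.
\end{equation}
The points $y$ and $\tilde y$ lie in the cell $I+N_n$, so Lemma \ref{FG} gives
\[
P(\tilde y)-P(y)=N_n^2(\tilde y-y)+O\big((1+|N_n|)\,|\tilde y-y|\,L(|\tilde y-y|)^2\big).
\]
Here $|\tilde y-y|$ is comparable to $\beta^n|h|$, and more precisely
\begin{equation}\label{lin}
\tilde y-y=\beta^{n-1}K_nh+O(n\beta^nh^2).
\end{equation}
Also $\lambda_n=-2nDK_n/\beta+O(1)$. We substitute these estimates into (\ref{fine}) and divide by $2K_n$. This gives (\ref{coarse}), since $L(|h|)=O(nL(\beta^n|h|))$ and $n^4\beta^{-n}$ is bounded.
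\end{proof}

\section{Nowhere Differentiability}
Fix a slope $b>2$, and choose $B$ with $b$ in its interior. In this section $M,T,F,G,P$ belong to the slope $b$, and constants may depend on $b$. Formula (\ref{fine}) places small copies of $P$ in the graph of $D$. We must show that these copies are not straight, and that they occur at distances from $b$ comparable to their size. This is done in the following three lemmas.

\begin{lemma}\label{rough}
Neither $F$ nor $P$ is affine on any interval of positive length.
\end{lemma}
\begin{proof}
Suppose that $f\in\{F,P\}$ is affine on $J$. By (\ref{move}), if $f$ has constant gradient on an interval in a cell, then it has constant gradient on the image of that interval. The gradient is unchanged for $F$, and increased by $s$ for $P$. So for each $n$ the function $f$ has one and the same gradient on all of the finitely many intervals making up $M^nJ$.

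An interval which contains no cell meets at most two cells, so its image contains an interval at least $b/2$ times as long. Hence some $M^nJ$ contains a cell $I+m$. The image of this cell contains the cell itself, together with neighbourhoods of the repelling fixed points $m\pm1$. Thus a later image contains $(m-\frac32,m+\frac32)$, and the continuous function $f$ is affine there.

But by (\ref{shift}), the second difference $f(x+1)-2f(x)+f(x-1)$ equals $1$ for $F$ and $2x-1$ for $P$. This is a contradiction.
\end{proof}

We call an interval $V\subset I$ \emph{uncut to time $n$} if each of $V,MV,\dots,M^nV$ lies in a cell. The next lemma is needed because the orbit of $\frac12$ may return to the discontinuity extremely closely. The lengths $w_n$ in its proof are those of the levels of Hofbauer's tower \cite{Hofbauer} along this orbit.

\begin{lemma}\label{phase}
There are $\delta,C>0$ such that, for infinitely many $n$, the interval $(\frac12-Cb^{-n},\frac12)$ contains an open interval $V$ of length $\delta b^{-n}$ which is uncut to time $n$.
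\end{lemma}
\begin{proof}
Let $\Delta_n=(\frac12-b^{-n}w_n,\frac12]$ be the largest interval containing $\frac12$ which is uncut to time $n$. Then $w_0=1$ and
\[
w_{n+1}=\min\big(bw_n,\ c_{n+1}+\tfrac12\big)>0 .
\]
If $w_n$ does not tend to $0$, we take $V$ inside $\Delta_n$. So suppose that $w_n\to0$.

Call a pair $(n,t)$ with $0<t\leq1$ \emph{good} if $(\frac12-t,\frac12)$ contains an open interval of length $b^{-n}$ which is uncut to time $n$. The pair $(0,1)$ is good. Given a good pair $(n,t)$, let $\tau\geq1$ be the largest integer with $bw_{\tau-1}\geq2t$. Then $w_\tau<2t/b<t$, so $w_\tau=c_\tau+\frac12$ and $t+w_\tau<bw_{\tau-1}$. The interval
\[
\big(\tfrac12-b^{-\tau}(t+w_\tau),\ \tfrac12-b^{-\tau}w_\tau\big]
\]
therefore lies in $\Delta_{\tau-1}$, and $M^\tau$ maps it affinely onto an integer translate of $(\frac12-t,\frac12]$. Hence $(n+\tau,\,b^{-\tau}(t+w_\tau))$ is good.

Starting from $(0,1)$, this gives good pairs $(n_i,t_i)$ and integers $\tau_i$ with
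\[
b^{n_{i+1}}t_{i+1}=b^{n_i}t_i(1+\epsilon_i),\qquad\text{where }\epsilon_i:=w_{\tau_i}/t_i<1 .
\]
We have $t_{i+1}<2t_i/b$, so the $\tau_i$ are non-decreasing and tend to infinity. It is enough to prove that $\sum\epsilon_i<\infty$, for then $b^{n_i}t_i$ is bounded and the lemma holds with $\delta=1$.

Put $\tau=\tau_{i+1}$. Then
\[
w_\tau<t_{i+1}<2t_ib^{-\tau_i}\leq|\Delta_{\tau_i-1}|.
\]
So the interior of $T^\tau\Delta_\tau=(-\frac12,-\frac12+w_\tau]$ is the mirror image of a subinterval of $\Delta_{\tau_i-1}$. By symmetry $T^\tau\Delta_\tau$ is uncut to time $\tau_i-1$, and thus $w_{\tau+\tau_i-1}=b^{\tau_i-1}w_\tau$. The maximality of $\tau$ gives $bw_{\tau+\tau_i-1}<2t_{i+1}$, that is
\begin{equation}\label{loss}
\epsilon_{i+1}<2b^{-\tau_i}.
\end{equation}

Divide the indices into maximal runs on which $\tau_i$ is constant. Within a run $\epsilon_{i+1}/\epsilon_i=t_i/t_{i+1}>b/2>1$, so the sum over the run is at most a constant times its last term. By (\ref{loss}), for each run after the first this term is at most $2b^{-\tau^-}$, where $\tau^-$ is the value taken on the preceding run. These values are distinct integers, so $\sum\epsilon_i$ converges.
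\end{proof}

\begin{lemma}\label{param}
There are an open interval $U\subset I$ and a constant $C'$ such that the following holds for infinitely many $n$. For each $u\in U$ there is a slope $\beta(u)\in(b-C'b^{-n},b)$ with $c_n(\beta(u))=u$, and all of these slopes lie in one parameter interval of order $n$.
\end{lemma}
\begin{proof}
Take $n$ and $V$ from Lemma \ref{phase}. The interval $T^nV$ has length $\delta$. After passing to a subsequence, it contains a fixed interval $U$ at distance at least $\delta/4$ from its endpoints.

For $j<n$ let $d_j$ be the constant value of $[bT^jx]$ on $V$. Given $u\in U$, define
\[
x_n(\beta)=u,\qquad x_j(\beta)=\frac{d_j+x_{j+1}(\beta)}{\beta}\quad(0\le j<n).
\]
These are polynomials in $1/\beta$ with bounded coefficients, so they are uniformly Lipschitz on $B$. Also $x_j(b)\in T^jV\subset I$, and $\frac12-Cb^{-n}<x_0(b)<\frac12$. We have
\[
x_0'=-\beta^{-1}\sum_{j<n}\beta^{-j}x_j .
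\]
As in (\ref{K}), this is bounded above by a negative constant on a fixed neighbourhood of $b$, once $n$ is large. Hence $x_0(\beta)=\frac12$ for some $\beta=\beta(u)\in(b-C'b^{-n},b)$.

It remains to check that $x_j(\beta)\in I$ for all $j\le n$. The point $x_j(b)$ is at distance at least $\frac\delta4b^{j-n}$ from $\pm\frac12$, while $x_j(\beta)-x_j(b)=O(b^{-n})$. This deals with all $j\geq j_0$, for some $j_0$ independent of $n$ and $u$.

For large $n$ we have $V\subset\Delta_{j_0}$, so $d_j=[bc_j(b)]$ for $j<j_0$. Moreover $\beta$ lies in the parameter interval of order $j_0$ containing $b$, since that interval is open on the left. Therefore $x_j(\beta)=c_j(\beta)\in I$ for $j\leq j_0$.

It follows that $x_j(\beta)=c_j(\beta)$ for all $j\leq n$, and that $N_j(\beta)=d_0+\dots+d_{j-1}$ does not depend on $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nowhere}]
Suppose that $D$ has a finite left derivative $\gamma$ at $b$. Let $n$ run through the integers of Lemma \ref{param}, and let $N$ be the common value of $N_n(\beta(u))$. By passing to a subsequence we may assume that either $|N|\to\infty$ or $N$ is constant.

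Fix $u_0<u_1<u_2$ in $U$ and put $\beta_i=\beta(u_i)$. Since $\beta_i<b$ and $b-\beta_i=O(b^{-n})$,
\[
D(\beta_i)-D(\beta_0)=\gamma(\beta_i-\beta_0)+o(b^{-n}).
\]
We compare this with (\ref{fine}) at $\beta=\beta_0$, in which the error is $O(n^4b^{-2n})$. By (\ref{lin}),
\[
\beta_i-\beta_0=\frac{u_i-u_0}{\beta_0^{n-1}K_n(\beta_0)}+O(nb^{-2n}),
\]
and we know that $\lambda_n=O(n)$. By Lemma \ref{FG}, replacing $P_{\beta_0}$ by $P=P_b$ at the points $N+u_i$ costs $O(n^3b^{-n})$. Hence there are numbers $\mu_n$ such that
\[
P(N+u_i)-P(N+u_0)=\mu_n(u_i-u_0)+o(1)\qquad(i=1,2).
\]
Let $\partial f$ be the second divided difference of $f$ at $u_0,u_1,u_2$. By (\ref{Pshift}) we conclude that
\[
\partial G+(2N-1)\,\partial F\to0 .
\]
The three points of $U$ were arbitrary. So if $|N|\to\infty$ then $F$ is affine on $U$, and if $N$ is constant then $P$ is affine on $N+U$. Both conclusions contradict Lemma \ref{rough}.

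The last statement of the theorem holds because a function of bounded variation is differentiable almost everywhere.
\end{proof}

\section{The Limit Law}
Let $h\to0$, and put $\Lambda=\log(1/|h|)$ and $k=\lceil(\log\Lambda)^2\rceil$. On each parameter interval $W$ of order $k$ we define
\[
n=n_W=\left\lfloor\frac{\Lambda-4\log\Lambda}{\log b_W}\right\rfloor .
\]
We regard $n$ as a function of $\beta\in B$. Since $|W|=O(\beta_-^{-k})$ is smaller than any power of $1/\Lambda$, we have uniformly that $n/\Lambda\to1/\log\beta$ and that $\beta^n|h|$ is comparable to $\Lambda^{-4}$. We put
\[
X_h(\beta)=\frac{N_n(\beta)^2-2nD(\beta)}{2\beta\Lambda}.
\]
Theorem \ref{law} follows from two lemmas, which give the law of $X_h$ and compare $X_h$ with the increments of $D$.

\begin{lemma}\label{clt}
For every $\xi\in\mathbb R$ and every continuous function $f$ on $\overline B$,
\[
\int_Bf(\beta)\,e^{\xi N_n(\beta)/\sqrt\Lambda}\,d\beta\to\int_Bf(\beta)\,e^{D(\beta)\xi^2/\log\beta}\,d\beta .
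\]
Moreover each $W$ of order $k$ contains $O(b_W^{n-k})$ parameter intervals of order $n$.
\end{lemma}
\begin{proof}
Fix $W$ and put $b=b_W$. Let $\mathcal J_j$ be the list of the intervals $y_{k+j}(W')-N_k$, where $W'\subset W$ is a parameter interval of order $k+j$. On $W'$ the function $y_{k+j+1}=N_{k+j}+\beta c_{k+j}$ is increasing, and differs from $M_b(y_{k+j})$ by at most $|W|$. So these lists form a $|W|$-tree for the slope $b$, with $J_0=c_k(W)$. For small $h$ we have $|W|\leq(n-k)^{-3}$. We may therefore apply Lemma \ref{tree} at time $n-k$, and this gives the second statement.

On $W$ we have $K_n=K_k+O(\beta^{-k})$, and $K_k$ varies by $O(k|W|)$. Hence (\ref{speed}) gives, uniformly,
\[
y_n'(\beta)=(1+o(1))\,b^{n-k}\,\frac{|J_0|}{|W|},
\]
and $|J_0|/|W|$ is comparable to $b^k$. We use Lemma \ref{tree} with $\xi\sqrt{(n-k)/\Lambda}$ in place of $\xi$, and change variables by $x=y_n(\beta)-N_k$. Since $N_k=o(\sqrt\Lambda)$ and $|y_n-N_n|\leq\frac12$, we obtain
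\[
\int_We^{\xi N_n/\sqrt\Lambda}\,d\beta=(1+o(1))\,e^{D(b)\xi^2/\log b}\,|W|+O(\Lambda^{-1/2}b^{-k}).
\]
We multiply by $f(b)$ and sum over $W$. The errors tend to zero by Lemma \ref{cyl}, and the main terms form a Riemann sum for a continuous function.
\end{proof}

\begin{lemma}\label{approx}
The function
\[
e_h(\beta)=\frac1{|h|\Lambda}\sup_{|t|\leq|h|}\big|D(\beta+t)-D(\beta)-t\Lambda X_h(\beta)\big|
\]
tends to $0$ in $L^1(B)$.
\end{lemma}
\begin{proof}
Call $\beta\in W$ exceptional if it is within $|h|$ of an endpoint of a parameter interval of order $n_W$ contained in $W$. By Lemmas \ref{clt} and \ref{cyl}, the exceptional slopes have total measure
\[
O\Big(\sum_W|h|\,b_W^{n_W-k}\Big)=O(\Lambda^{-4}).
\]
At every slope $e_h=O(\Lambda)$. This follows from $N_n=O(\Lambda)$ and from Lemma \ref{FG}, applied on a slightly larger interval than $B$. So the exceptional slopes contribute $O(\Lambda^{-3})$ to the integral.

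At the other slopes (\ref{coarse}) applies for all $|t|\leq|h|$. As $uL(u)^2$ is increasing for small $u$, it gives
\[
e_h=O\big((1+|N_n|)(\log\Lambda)^2/\Lambda\big).
\]
By Lemma \ref{clt} we have $\int_B|N_n|\,d\beta=O(\sqrt\Lambda)$, which completes the proof.
\end{proof}

We can now prove Theorem \ref{law}. By Lemma \ref{clt} and the continuity theorem for moment generating functions, the pair $(\beta,N_n/\sqrt\Lambda)$ converges in distribution to $(\beta,Z\sqrt{2D(\beta)/\log\beta})$, and the second coordinate has bounded exponential moments. Hence $X_h$ is uniformly integrable, and
\[
(\beta,X_h)\to\Big(\beta,\ \frac{D(\beta)}{\beta\log\beta}(Z^2-1)\Big)
\]
in distribution. By Lemma \ref{approx} we may replace $X_h$ by $(D(\beta+h)-D(\beta))/(h\Lambda)$. This is the first statement.

For the second take $h=\varepsilon$. Over a grid interval $Q\subset B$ the graph meets $\varepsilon^{-1}\operatorname{osc}_QD+O(1)$ squares. For every $\beta\in Q$,
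\[
\varepsilon^{-1}\operatorname{osc}_QD=\Lambda|X_\varepsilon(\beta)|+O(\Lambda e_\varepsilon(\beta)).
\]
We average over $\beta\in Q$ and sum over $Q$. The grid intervals at the two ends of $B$ contribute $O(\Lambda^2)$, so
\[
\mathcal N_B(\varepsilon)=\frac\Lambda\varepsilon\Big(\int_B|X_\varepsilon|\,d\beta+o(1)\Big)=\frac\Lambda\varepsilon\Big(\mathbb E|Z^2-1|\int_B\frac{D(\beta)}{\beta\log\beta}\,d\beta+o(1)\Big).
\]
Since $\mathbb E|Z^2-1|=\sqrt{8/(\pi e)}$, Theorem \ref{law} is proved.

\section{Further Questions and Comments}
Formula (\ref{coarse}) also accounts for the two logarithmic exponents discussed in \cite{Koza,KHK}. Suppose that $(c_n)$ is eventually periodic and that $c_n\neq\frac12$ for $n\geq1$. Put $v=\lim N_n/n$ and $\Lambda=\log(1/|h|)$. The points $c_n$, $n\ge1$, stay a fixed distance from $\pm\frac12$. So by (\ref{speed}), the slopes $\beta$ and $\beta+h$ share a parameter interval of order $n=\Lambda/\log\beta+O(1)$, and
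\[
\frac{D(\beta+h)-D(\beta)}h=\begin{cases}\dfrac{v^2\Lambda^2}{2\beta\log^2\beta}+O(\Lambda)&\text{if }v\neq0,\\[3mm]-\dfrac{D(\beta)\Lambda}{\beta\log\beta}+O(1)&\text{if }v=0.\end{cases}
\]
Thus $D$ has a vertical tangent at such a slope whenever $v\neq0$ or $D(\beta)>0$.

Our proof of Theorem \ref{nowhere} approaches $b$ from the left, and excludes only finite derivatives.

{\bf Question 1:} Can $D$ have a finite right derivative? What is the Hausdorff dimension of the set of slopes at which its derivative is infinite?

We have treated only the symmetric family of \cite{KD}. For the biased maps $x\mapsto[x]+\beta\{x\}+\alpha$ of \cite{GK} the two towers are no longer mirror images, and their contributions to an increment might cancel at special parameters.

{\bf Question 2:} For which $(\beta,\alpha)$ does the diffusion coefficient have a partial derivative in $\beta$, or in $\alpha$?

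Finally, the law in Theorem \ref{law} is given by the second Hermite polynomial of $Z$, while the law in \cite{dLS} is given by the first.

{\bf Question 3:} Are the increments of the asymptotic cumulant of order $2p$ governed by the Hermite polynomial of degree $2p$, at scale $h\log^p(1/|h|)$? Is there a corresponding result for nonlinear families?

\end{document}
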